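\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Ergodicity of Nos\'e-Hoover dynamics\\ with three auxiliary degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time averages of the Nos\'e-Hoover dynamics equal canonical averages provided the dynamics is ergodic. The rigorous results on this question have so far been negative: they exhibit first integrals or invariant tori. To our knowledge, no mechanical system has been shown to be ergodic under this thermostat.

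We prove that every smooth mechanical system on a torus can be enlarged by three mechanical degrees of freedom, without changing its Gibbs measure, so that the standard Nos\'e-Hoover dynamics of the enlarged system is ergodic and even mixing. The temperature and the thermostat mass may be prescribed arbitrarily, and the original system may be integrable. This gives a deterministic, time-reversible differential equation that provably samples the Gibbs measure of any such system.
\end{abstract}

\section{Introduction}

A basic task of molecular simulation is to average an observable $A(q,p)$ against the canonical measure
\[
d\mu_0=Z_0^{-1}\exp(-\beta H_0(q,p))\,dq\,dp,
\]
where $\beta$ is the inverse temperature. We work with periodic boundary conditions, $q\in\T^N=(\R/2\pi\mathbb Z)^N$, and with
\begin{equation}\label{H0}
H_0(q,p)=\tfrac12\,p^TM^{-1}(q)p+V(q).
\end{equation}
The potential $V$ and the positive definite mass matrix $M$ are of class $C^\infty$. A thermostat is a dynamics, usually on a larger space, which is meant to give
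\begin{equation}\label{ergo}
\lim_{T\to\infty}\frac1T\int_0^TA(q(t),p(t))\,dt=\int A\,d\mu_0
\end{equation}
for almost every initial condition. The best known deterministic thermostat is that of Nos\'e \cite{Nose} and Hoover \cite{Hoover}. It preserves a measure with marginal $\mu_0$, so \eqref{ergo} holds if that measure is ergodic.

Legoll, Luskin and Moeckel \cite{LLM2} pointed out that ergodicity had been established for none of the deterministic methods in common use. They disproved it for the harmonic oscillator and other one-dimensional systems at large thermostat mass, and for systems with a first integral homogeneous in the momenta \cite{LLM1,LLM2}. Butler obtained invariant tori for further thermostats, at high temperature, and for integrable systems in higher dimension \cite{Bu1,Bu2,Bu3}. Adding noise can provably restore ergodicity \cite{LNT}. The deterministic remedies include chains of thermostats \cite{MKT}, auxiliary bath variables \cite{LaLe} and nonlinear frictions \cite{HH,TBS}. As far as we know, the evidence for their ergodicity is only numerical.

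This article gives a positive result. We leave the Nos\'e-Hoover equations as they are and, in the spirit of \cite{LaLe}, add a small mechanical bath. It is one particle, pushed by a constant force along a spindle whose cross-section is a hyperbolic surface. For every $H_0$, temperature and thermostat mass, the two parameters of the bath can be chosen so that the dynamics is mixing and \eqref{ergo} holds exactly (Theorem~\ref{main}). This covers the pendulum studied in \cite{LLM2}, and even the case $V=0$.

The underlying idea, that a weak coupling to a strongly hyperbolic factor can destroy all invariant tori, comes from the theory of partially hyperbolic systems; see Shub and Wilkinson \cite{SW} and Burns and Wilkinson \cite{BW}. Their theorems do not apply here. The phase space is not compact, the friction is unbounded, and the hyperbolic factor can move arbitrarily slowly. The spindle is designed to compensate for this: the less momentum the particle has along the surface, the further it slides towards the tip, and the longer the geodesic that it traverses there.

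Section~\ref{sec:model} describes the system and states the theorem. Section~\ref{sec:traj} contains three estimates valid along every trajectory. They are used in Section~\ref{sec:lin} to construct approximate stable and unstable directions on the whole phase space. Section~\ref{sec:mix} proves mixing by a version of Hopf's argument, in which functions are restricted to one invariant manifold and studied there through scattering maps. For these maps see \cite{DLS}, and \cite{Pa} for a recent use in ergodic theory. Apart from textbook facts, we rely only on Hedlund's theorem \cite{He}: every orbit of the horocycle flow of a closed hyperbolic surface is dense.

\section{Nos\'e-Hoover dynamics of the enlarged system}\label{sec:model}

\subsection{The Hamiltonian and the main result}

Fix a closed oriented surface $\Sigma$ of curvature $-1$. The auxiliary positions are $y\in(-1,1)$ and $x\in\Sigma$, with momenta $v\in\R$ and $\eta\in T_x^*\Sigma$. For a large parameter $K$ and a small parameter $\eps$, set
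\begin{equation}\label{H}
H=H_0(q,p)+\frac{v^2}2-y+\frac{K^2|\eta|^2}{2(1-y^2)^4\,(1+\eps B(q,y,x))},
\qquad B=\sum_{i=0}^{2N}\chi_i(q,y)B_i(x).
\end{equation}
The $\chi_i$ are the products of $(1-y^2)^8$ with $y$, $\cos q_k$ and $\sin q_k$, $1\le k\le N$. Their gradients span $\R^{N+1}$ at every point of $\T^N\times(-1,1)$. The $B_i$ are smooth functions of zero mean on $\Sigma$. They are constructed in Section~\ref{sec:B} and depend only on $N$ and $\Sigma$.

Thus $H$ is again a quadratic kinetic energy plus a potential, with $N+3$ degrees of freedom. Writing $\mathbf q=(q,y,x)$ and $\mathbf p=(p,v,\eta)$, its Nos\'e-Hoover equations with thermostat mass $Q$ are
\begin{equation}\label{NH}
\dot{\mathbf q}=\frac{\partial H}{\partial\mathbf p},\qquad
\dot{\mathbf p}=-\frac{\partial H}{\partial\mathbf q}-\frac\xi Q\,\mathbf p,\qquad
\dot\xi=\mathbf p\cdot\frac{\partial H}{\partial\mathbf p}-\frac{N+3}\beta .
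\end{equation}
They are reversible under $\iota:(\mathbf q,\mathbf p,\xi)\mapsto(\mathbf q,-\mathbf p,-\xi)$, and they preserve the probability measure
\[
d\mu\propto\exp\left[-\beta\left(H+\xi^2/2Q\right)\right]d\mathbf q\,d\mathbf p\,d\xi .
\]
Integration over $\eta$ produces a multiple of $(1-y^2)^4(1+\eps B)$, and integration over $x$ then removes $B$. Hence the $(q,p)$-marginal of $\mu$ is exactly $\mu_0$, for every $\beta$.

\begin{theo}\label{main}
Let $H_0$ be any Hamiltonian of the form \eqref{H0}, and let $\beta,Q>0$. There is $c_0>0$ such that the following holds when $K\ge1/c_0$ and $0<\eps K\le c_0$. The equations \eqref{NH} define a complete flow $\Phi_t$ on the open set of full measure $\Gamma=\{\eta\ne0\}$, and this flow is mixing:
\[
\lim_{t\to\infty}\int (f_1\circ\Phi_t)\,f_2\,d\mu=\int f_1\,d\mu\int f_2\,d\mu,\qquad f_1,f_2\in L^2(\mu).
\]
In particular it is ergodic, and for every $A\in L^1(\mu_0)$ the identity \eqref{ergo} holds for Lebesgue almost every initial condition.
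\end{theo}

\begin{rem}
Given $N$ and $\Sigma$, the constant $c_0$ depends only on upper bounds for $\beta^{\pm1}$, $Q^{\pm1}$ and the $C^2$ norms of $V$ and $M^{\pm1}$. One bath therefore serves for all systems that obey such bounds.
\end{rem}

\begin{rem}
The spindle has two singular tips, $y=\pm1$. They can be reached only inside the invariant null set $\{\eta=0\}$, which is why that set is removed. The theorem gives no rate of mixing, and it does not cover unbounded potentials.
\end{rem}

\subsection{The coupling functions}\label{sec:B}

Write the unit tangent bundle as $S\Sigma=G\backslash \mathrm{PSL}_2(\R)$, with the left-invariant frame
\[
X=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X^+=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
X^-=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.
\]
The field $X$ generates the geodesic flow, whose time $\theta$ map multiplies the horocycle fields $X^\pm$ by $e^{\pm\theta}$. The flip $u\mapsto-u$ exchanges $X^+$ and $X^-$. The generator $\Theta$ of rotations in the fibres is a multiple of $X^++X^-$.

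After conjugating $G$, we may assume that $\gamma(\theta)=G\exp(\theta X)$ is a simple closed geodesic. Near it we use the coordinates $(x^+,x^-,\theta)$ given by
\begin{equation}\label{chart}
u=\gamma(\theta)\exp(x^+X^++x^-X^-),
\end{equation}
with $\theta$ taken modulo the period. Fix $\varphi_0\in C_c^\infty(-1,1)$ with $\int\varphi_0=1$.

\begin{lem}\label{lem:B}
There are geodesics $\gamma_j:\R\to S\Sigma$ and numbers $\theta_j$, $s_j$ and $0<d_j\le1/j$, for $j\ge j_0$, and smooth functions $B_0,\dots,B_{2N}$ of zero mean that vanish near the projection of $\gamma$, with the following properties.
\begin{enumerate}
\item[(i)] The geodesic $\gamma_j$ is asymptotic to $\gamma$ at both ends. Its coordinates have the form $(x^+,0,\theta)$ as $\theta\to-\infty$, and $(0,x^-,\theta+\theta_j)$ as $\theta\to+\infty$.
\item[(ii)] The $\theta_j$ with $j$ odd generate a dense subgroup of $\R$.
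\item[(iii)] The normal derivative of each $B_i$ vanishes along each $\gamma_j$. If $j$ is even and $j/2\equiv i \pmod{2N+1}$, then
\[
B_i(\gamma_j(\theta))=e^{-1/d_j}\varphi_0\big((\theta-s_j)/d_j\big).
\]
In all other cases $B_i=0$ along $\gamma_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $h\in G\setminus\{1\}$ whose attracting and repelling fixed points $h^\pm$ differ from $0$ and $\infty$. With $\Lambda>1$ its larger eigenvalue, the diagonal entries of $h^j$ are
\[
a_j=c_1\Lambda^j+c_2\Lambda^{-j},\qquad a_j'=c_2\Lambda^j+c_1\Lambda^{-j},\qquad c_1c_2\ne0 .
\]
For large $j$ we can factor $h^j=\exp(x_jX^+)\exp(-\theta_jX)\exp(-x_j'X^-)$ with $\theta_j=-2\ln|a_j|$. Then
\[
\gamma_j(\theta)=G\exp(x_jX^+)\exp(\theta X)=G\exp(x_j'X^-)\exp((\theta+\theta_j)X)
\]
satisfies (i). Since $a_{j+2}a_{j-2}-a_j^2$ is a non-zero constant, the numbers $\theta_{j+2}-2\theta_j+\theta_{j-2}$ are non-zero for large $j$ and tend to $0$. This gives (ii).

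A lift of $\gamma_j$ to the half-plane joins $0$ to $h^j\infty$. Elements of $G$ fixing $0$ or $\infty$ are diagonal. So if $\gamma_j$ and $\gamma_l$ are the same orbit, then $h^j$ and $h^l$ differ by diagonal factors on both sides, and $a_ja_j'=a_la_l'$. For large indices this forces $j=l$. By (i), no $\gamma_j$ is the reverse of a $\gamma_l$.

Let $\alpha$ join $0$ to $h^+$, and let $\alpha'$ join $h^-$ to $\infty$. After applying $h^{-\lfloor j/2\rfloor}$, the lift of $\gamma_j$ and the geodesics $\alpha$ and $h^j\alpha'$ all converge to the axis of $h$. Rays with a common endpoint do not separate, so the whole lift lies within $o(1)$ of $\alpha\cup h^j\alpha'$. For $j$ large, $\gamma_j$ also differs from the projections of $\alpha$ and $\alpha'$.

Now work on $\Sigma$. Fix a thin closed collar of $\gamma$. It contains no other complete geodesic, so $\gamma_j$ has a short open arc outside it. Form the union of the rest of $\gamma_j$, the other $\gamma_l$, the curve $\gamma$, and the projections of $\alpha$, $\alpha'$ and the axis of $h$. By the previous paragraph this set is closed. It meets the arc only at transverse crossings, which are countable. Choose a point $\gamma_j(s_j)$ of the arc outside this set.

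Let $(\theta,n)$ be Fermi coordinates along the arc, with area form $\cosh n\,d\theta\,dn$. Take $\varphi_1\in C_c^\infty(-1,1)$ equal to $1$ near $0$ and with zero integral. The bump
\[
e^{-1/d_j}\varphi_0\big((\theta-s_j)/d_j\big)\,\varphi_1\big((\sinh n)/d_j\big)
\]
has zero mean. For $d_j$ small, its support avoids the collar and the closed set above. Let $B_i$ be the sum of these bumps over the even $j$ with $j/2\equiv i$. The series converges in $C^\infty$, and (iii) holds.
\end{proof}

We fix $x_0>0$ so small that \eqref{chart} is a chart for $|x^\pm|<x_0$, on which all $B_i$ vanish and $X^\pm x^\pm\ge1/2$.

\subsection{Recasting the equations}

From now on $1/K$ and $\eps K$ are small, and $\eps=0$ is allowed until Section~\ref{sec:mix}. Constants $C$, and those implied by $O(\cdot)$ in Sections~\ref{sec:model}--\ref{sec:lin}, do not depend on $K$, on $\eps$ or on the trajectory. A constant $C_\cK$ may depend on the whole system and on a compact set $\cK\subset\Gamma$.

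Write $z=(q,y)$, $p_z=(p,v)$, $\cM=M\oplus1$, $U=V-y$, $\zeta=\xi/Q$ and $\kappa=(N+3)/\beta$. Let $u\in S\Sigma$ be the direction of $\eta$, and set
\[
\psi=\frac1{1-y^2},\quad e^{-2b}=1+\eps B,\quad \rho=K|\eta|,\quad r=\psi^2\rho,\quad\lambda=K\psi^4\rho .
\]
Then $\psi\ge1$, $|\psi'|\le2\psi^2$, and
\begin{equation}\label{bb}
|D^kb|\le C\eps\,\psi^{k-8},\qquad 0\le k\le4 .
\end{equation}
We have $\Gamma=S\Sigma\times\Omega$, where $\Omega$ is the connected space of the variables $w=(z,p_z,\rho,\zeta)$, $\rho>0$. Twice the kinetic energy is
\[
P^2=p_z^T\cM^{-1}p_z+r^2e^{2b}.
\]
Let $X^\perp b$ be the derivative of $b$ on $\Sigma$ in the direction normal to $u$. The equations \eqref{NH} become
\begin{equation}\label{eq}
\begin{aligned}
\dot u&=\lambda e^{2b}\big(X-(X^\perp b)\Theta\big),\qquad
\dot\rho/\rho=-\zeta-\lambda e^{2b}Xb,\\
\dot z&=\cM^{-1}p_z,\qquad Q\dot\zeta=P^2-\kappa,\\
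\dot p_z&=-\nabla U-\tfrac12p_z^T\nabla\cM^{-1}p_z-r^2e^{2b}\nabla_z(2\ln\psi+b)-\zeta p_z .
\end{aligned}
\end{equation}
Thus $u$ nearly follows the geodesic flow at speed $\lambda$. The natural clock is
\[
L(t_0,t_1)=\int_{t_0}^{t_1}\lambda\,dt .
\]

Let $E=H+Q\zeta^2/2$ and $R=\sqrt{2E+C_0}$, where $C_0$ is chosen so that $1\le R^2-P^2-Q\zeta^2\le C$. Direct computation gives
\begin{equation}\label{ER}
\dot E=-\kappa\zeta,\qquad \dot R=-\kappa\zeta/R=O(1),\qquad\dot P=-\zeta P+O(1).
\end{equation}
Finally, set
\begin{equation}\label{m}
m=\rho\,e^{-E/\kappa},\qquad\text{so that}\qquad \dot m/m=-\lambda e^{2b}Xb=O(\eps\lambda\psi^{-7}).
\end{equation}
For $\eps=0$, the function $m$ is the first integral which \cite[Theorem~3.1]{LLM2} associates with the homogeneous integral $|\eta|$.

From $\psi^2\rho=r\le2P\le2R$ we get
\begin{equation}\label{proper}
R\psi^2+1/\rho\le C/m .
\end{equation}
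Hence the sets $\{m\ge c\}$, $c>0$, are compact in $\Gamma$. Since $|\dot m/m|\le CR$ and $|\dot R|\le C$, the flow on $\Gamma$ is complete. Moreover $\lambda\ge m/C\ge m(0)e^{-C\eps L}/C$. Therefore $L(0,t)$ and $L(-t,0)$ tend to infinity with $t$, uniformly on compact sets.

\section{Estimates along trajectories}\label{sec:traj}

We consider an arbitrary piece of trajectory $[t_0,t_1]$ and write $L=L(t_0,t_1)$. Note that $r\psi\le r\psi^2=\lambda/K$. The first lemma is where the constant force is used. It says that the system cannot evolve much unless $u$ moves.

\begin{lem}\label{lem:1}
$\displaystyle\int_{t_0}^{t_1}\Big(P+\frac1R\Big)dt\le C+C\int_{t_0}^{t_1}r\psi\,dt\le C+\frac{CL}K.$
\end{lem}

\begin{proof}
By \eqref{eq},
\begin{equation}\label{vr}
\dot v=1-r^2e^{2b}\Big(\frac{2\psi'}\psi+b_y\Big)-\zeta v,\qquad
\frac{\dot r}r=\frac{2\psi'}\psi v-\zeta-\lambda e^{2b}Xb,
\end{equation}
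and the last term is $O(r)$. Put $s=\sqrt{v^2+r^2}$ and $c=v/s$. Then $s^3\dot c=r^2\dot v-vr\dot r=r^2(1+O(\psi s^2))$, so
\begin{equation}\label{c}
\dot c\ge-Cr\psi .
\end{equation}
Using $v^2/s\ge|v|-r$ and \eqref{ER}, we obtain
\begin{align*}
\frac d{dt}\big((1+y)c\big)&\ge|v|-Cr\psi,&
\frac d{dt}\frac vR&\ge\frac1R-C|v|-Cr\psi,\\
\frac d{dt}\frac\zeta R&\ge\frac{P^2}{QR}-\frac CR,&
-\frac d{dt}\frac{P\zeta}{R^2}&\ge\frac{P\zeta^2}{R^2}-\frac{P^2}{QR}-\frac CR .
\end{align*}
The four differentiated functions are bounded. Hence the integrals of $|v|$, $1/R$, $P^2/R$ and $P\zeta^2/R^2$ are, in turn, at most $C+C\int r\psi\,dt$. Finally, $P\le P^2/R+QP\zeta^2/R^2+C/R$.
\end{proof}

The second lemma limits how closely the trajectory approaches the tips.

\begin{lem}\label{lem:2}
$\displaystyle\max_{[t_0,t_1]}\psi^2\le Ce^{L/100}\,\frac{P(t_0)}{\rho(t_0)}\,\psi(t_1)^2.$
\end{lem}

\begin{proof}
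We first show that
\begin{equation}\label{right}
\psi\le C\big(\psi(t_0)+\psi(t_1)+L\big)\qquad\text{whenever }y\ge-1/2 .
\end{equation}
Let $y$ attain its maximum $1-d$ at time $t^*$. We may assume $d<1/4$, and must bound $1/d$. Note that $\psi\ge1/(4d)$ when $y\ge1-2d$. So we are done if $t^*=t_1$ or $y(t_0)\ge1-2d$.

Otherwise $c(t^*)=0$. Let $t'$ be the last time before $t^*$ with $y=1-2d$, and let $a=\int_{t'}^{t^*}r\psi\,dt$. By \eqref{c}, $c\le Ca$ on $[t',t^*]$. If $Ca\le1/2$, then $v\le r$ there, so $d\le\int_{t'}^{t^*} r\,dt\le4da$. In either case $a\ge1/C$. Since $L\ge Ka/(4d)$, this proves \eqref{right}.

Next, \eqref{vr} and \eqref{bb} give
\[
\frac d{dt}\ln\frac s\rho=\frac v{s^2}+O(\eps\lambda),\qquad\text{while}\qquad 1\le\psi^2\le\frac s\rho\le\frac{2P}\rho .
\]
Let $y$ attain its minimum at $t_*$. We may assume $t_*>t_0$, so that $v(t_*)\le0$. Let $[t',t_*]\subset[t_0,t_*]$ be the largest interval on which $v\le0$. Then
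\[
\psi(t_*)^2\le e^{C\eps L}(s/\rho)(t').
\]
If $t'=t_0$, this suffices. If not, then $v(t')=0$ and $\dot v(t')\le0$, which by \eqref{vr} forces $y(t')\ge-1/2$. In that case $(s/\rho)(t')=\psi(t')^2$ is bounded by \eqref{right}.
\end{proof}

The third lemma bounds the total heating by the thermostat. Let $\zeta_-=\max(-\zeta,0)$.

\begin{lem}\label{lem:3}
$\displaystyle\int_{t_0}^{t_1}\zeta_-\,dt\le\ln\frac{R(t_0)}{\rho(t_0)}+C+\frac{CL}K.$
\end{lem}

\begin{proof}
Recall that $R/\rho\ge1/2$. Consider a maximal subinterval $I$ on which $\zeta<0$. The function $R$ increases on $I$, up to a final value $R_1$. If $I$ starts at $t_0$, the equation for $\rho$ gives
\[
\int_I\zeta_-\,dt\le\ln\frac{2R_1}{\rho(t_0)}+C\eps L .
\]
Since $\ln R_1\le\ln R(t_0)+C\int_I dt/R$, Lemma~\ref{lem:1} bounds this term as required.

Any other $I$ starts with $\zeta=0$ and $\dot\zeta\le0$, hence with $P^2\le\kappa$ and $R\le C$. Let $R_0$ be a large constant. On the intervals with $R_1\le R_0$ we have $\zeta_-\le CR_0^2/R$, and Lemma~\ref{lem:1} bounds their total contribution. For the intervals with $R_1>R_0$ we claim that
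\[
\int_I\lambda\,dt\ge KR_1^2 .
\]
This finishes the proof, since $\int_I\zeta_-\,dt\le R_1^2/(2\kappa)$ by \eqref{ER}.

Suppose the claim fails, and let $I'$ be the initial part of $I$ on which $R\le R_1/2$. From any time in $I'$ to the end of $I$, $\ln\rho$ increases by at least
\[
\frac{3R_1^2}{8\kappa}-C\eps KR_1^2\ge\frac{R_1^2}{4\kappa}.
\]
So $\rho\le2R_1e^{-R_1^2/4\kappa}$ on $I'$. Distinguishing the cases $\psi\ge R_1^2$ and $\psi<R_1^2$, we find on $I'$
\[
r\psi=\rho\psi^3\le\frac{\lambda}{KR_1^2}+\frac{2R_1^8e^{-R_1^2/4\kappa}}R .
\]
For $R_0$ large, Lemma~\ref{lem:1} gives $\int_{I'}dt/R\le C+\frac12\int_{I'}dt/R$. Hence $\ln R$ changes by at most $C$ on $I'$. Thus $R_1\le C$ with $C$ independent of $R_0$, which is a contradiction.
\end{proof}

\section{The linearized dynamics}\label{sec:lin}

\subsection{Growth in the central directions}

For a tangent vector $Z$ to $\Gamma$, let $Z^+,Z^-,Z^0$ be its components along $X^+,X^-,X$. For a function $\varphi$, write $\delta\varphi=d\varphi(Z)$. Define
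\[
\ell=|\delta\ln m|,\qquad
\cN=\Big|\delta z+\frac{Q\zeta}{R^2}\cM^{-1}\delta p_z\Big|+|\delta E|+\frac{|\delta p_z|+|\delta\zeta|}R ,
\]
\[
|Z|_c=\frac{|Z^0|+\ell+\cN}{\psi^2},\qquad
\|Z\|=|Z^+|+|Z^-|+|Z|_c,\qquad
D(Z)=\frac P\rho\Big(|Z^0|+\ell+\frac R\rho\cN\Big).
\]
Then $|\delta z|\le C\cN$ and $|Z|_c\le CD(Z)$, and $\|\cdot\|$ is a norm.

\begin{prop}\label{prop:lin}
Every solution $Z(t)$ of the variational equation satisfies, for $t\ge t_0$,
\begin{gather}
|\dot Z^\pm\mp\lambda Z^\pm|+\Big|\frac d{dt}\delta\ln m\Big|\le C\eps\lambda\|Z\|,\label{lin1}\\
|Z(t)|_c\le Ce^{L(t_0,t)/50}D(Z(t_0))+C\eps K\int_{t_0}^te^{L(t',t)/50}P(t')\|Z(t')\|\,dt'.\label{lin2}
\end{gather}
\end{prop}

\begin{proof}
Since $\ln\rho=\ln m+E/\kappa$, we have $|\delta\ln r|+|\delta\ln\lambda|\le C(\ell+\psi\cN)$. Put $\Delta=\eps\psi^{-4}\|Z\|$. By \eqref{bb}, the following quantities are $O(\Delta)$: the product $\psi\,\delta b$, the variations of the first derivatives of $b$, and the products of $b$ or $Db$ with $\delta\ln\lambda$, $Z^0$ or $Z^\pm$. Linearizing \eqref{m} and the equation for $u$ therefore gives
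\begin{equation}\label{base}
|\dot Z^\pm\mp\lambda Z^\pm|+\Big|\frac d{dt}\delta\ln m\Big|\le C\lambda\Delta,\qquad
|\dot Z^0|\le C\lambda(\ell+\psi\cN+\Delta).
\end{equation}
This contains \eqref{lin1}.

We turn to $\cN$. Set
\[
\alpha=P+\frac1R+r\psi^2,\qquad \cF=\alpha\cN+\frac{r^2}R(\psi\ell+\Delta).
\]
By \eqref{eq}, both $|\delta\dot p_z+\zeta\delta p_z|$ and $Q|\delta\dot\zeta|=|\delta(P^2)|$ are at most
\[
C\big[(1+P^2)|\delta z|+P|\delta p_z|+P|\delta\zeta|+r^2(\psi^2\cN+\psi\ell+\Delta)\big]\le CR\cF .
\]
As $|\dot R/R|\le C\alpha$, the last term of $\cN$ has derivative at most $\zeta_-\cN+C\cF$.

The quantity $1-Q\zeta^2/R^2$ and the time derivative of $\zeta R^{-2}\cM^{-1}$ are both $O(\alpha/R)$. Hence
\[
\frac d{dt}\Big(\delta z+\frac{Q\zeta}{R^2}\cM^{-1}\delta p_z\Big)
=\Big(1-\frac{Q\zeta^2}{R^2}\Big)\cM^{-1}\delta p_z+O(\cF)=O(\cF).
\]
Finally, $Q\zeta\,\delta\zeta=\delta E-\frac12\delta(P^2)-\delta U=O(R\cF)$ and $R\le C(|\zeta|+\alpha)$, so
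\[
|\delta\dot E|=\kappa|\delta\zeta|\le C\,\frac{|\zeta\,\delta\zeta|+\alpha|\delta\zeta|}R\le C\cF .
\]
Altogether, for almost every time,
\[
\dot\cN\le(\zeta_-+C\alpha)\cN+C\frac{r^2}R(\psi\ell+\Delta).
\]
By Lemmas~\ref{lem:1} and~\ref{lem:3}, for $K$ large,
\[
\exp\int_{t'}^t(\zeta_-+C\alpha)\le C\,\frac{R(t')}{\rho(t')}\,e^{L(t',t)/100}.
\]
Since $r^2/\rho\le\lambda$, Gronwall's lemma gives
\begin{equation}\label{N}
\cN(t)\le Ce^{L(t_0,t)/100}\Big(\frac R\rho\cN\Big)(t_0)+C\int_{t_0}^te^{L(t',t)/100}\lambda\,(\psi\ell+\Delta)\,dt'.
\end{equation}

Let $\nu$ be the measure on $[t_0,t]$ with an atom of mass $|Z^0|+\ell+R\cN/\rho$ at $t_0$, and with density $\lambda\Delta=\eps K\rho\|Z\|$ elsewhere. Let $\bar\psi(t')=\max_{[t',t]}\psi$. We integrate \eqref{base} and \eqref{N} in the order $\ell$, $\cN$, $Z^0$, using $\lambda\,dt=dL$. This gives $\ell(t)\le C\int d\nu$ and
\[
\cN(t)\le C\int e^{L(t',t)/100}\bar\psi(t')\,d\nu(t'),\qquad
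|Z^0(t)|\le C\int e^{L(t',t)/100}\bar\psi(t')^2\,d\nu(t').
\]
Lemma~\ref{lem:2}, applied on $[t',t]$, turns these bounds into \eqref{lin2}.
\end{proof}

Cutting the time axis where $L$ takes integer values, we see from Lemma~\ref{lem:1} that
\begin{equation}\label{sum}
\int_{-\infty}^te^{-L(t',t)/2}(P+\lambda)\,dt'\le C .
\end{equation}
Now estimate the supremum of $e^{-1.1L(t_0,t')}\|Z(t')\|$ over $[t_0,t]$ by means of \eqref{lin1}, \eqref{lin2} and \eqref{sum}. It reappears on the right with a factor $C\eps K$ and can be absorbed. Thus
\begin{equation}\label{upper}
\|Z(t)\|\le Ce^{1.1L(t_0,t)}\big(|Z^+|+|Z^-|+D(Z)\big)(t_0).
\end{equation}

\subsection{Approximate unstable and stable directions}

\begin{prop}\label{prop:Z}
There is a smooth family of vector fields $Z_t^u$ on $\Gamma$, $t\ge0$, with the following properties.
\begin{enumerate}
\item[(i)] $(Z^u_t)^+=1$ and $|(Z^u_t)^-|+|Z^u_t\ln m|+|Z^u_t|_c\le C\eps K$.
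\item[(ii)] For $\tau\ge0$ we have $D\Phi_\tau\,Z_t^u(\omega)=J\,Z^u_{t+\tau}(\Phi_\tau\omega)$, where $e^{0.9L(0,\tau)}\le J\le e^{1.1L(0,\tau)}$.
\item[(iii)] $|\dv_\mu Z_t^u|\le C_\cK$ on each compact set $\cK$, uniformly in $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from
\[
Z_0^u=X^+-\frac{X^+H}{P^2}\,\big(p_z\cdot\partial_{p_z}+\rho\,\partial_\rho\big).
\]
This field annihilates $E$, $z$ and $\zeta$. Since $|X^+H|\le C\eps\rho^2$, it has $\ell\le C\eps\rho^2/P^2$ and $\cN\le C\eps\rho^2/(PR)$. Hence $D(Z_0^u)\le C\eps$.

Let $Z(t)=D\Phi_tZ_0^u$. As long as $\|Z\|\le2Z^+$, \eqref{lin1} gives $0.9\lambda\le\dot Z^+/Z^+\le1.1\lambda$, and so $\|Z(t')\|\le2e^{-0.9L(t',t)}Z^+(t)$ for $t'\le t$. Inserting this in \eqref{lin1} and \eqref{lin2}, and using \eqref{sum}, we get
\[
|Z^-|+\ell+|Z|_c\le C\eps K\,Z^+ .
\]
The condition $\|Z\|\le2Z^+$ therefore persists for all $t\ge0$. Put $Y_t=(\Phi_t)_*Z_0^u$ and $Z_t^u=Y_t/Y_t^+$. This proves (i) and (ii).

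For (iii), follow the trajectory of $\omega\in\cK$ over times $\tau\in[-t,0]$, and write $L=L(\tau,0)$. We use components in the global frame formed by $X$, $X^\pm$ and the coordinate fields of $\Omega$, with Euclidean norm $|\cdot|$. In this frame the variational equation reads $\dot Z=\mathcal AZ$. By \eqref{proper}, the following quantities are bounded by a constant times a fixed power of $1/m$:
\[
\frac{|d\mathcal A|}\lambda,\qquad |dZ_0^u|\,|Z_0^u|,\qquad|\dv_\mu Z_0^u|,\qquad\frac{|Z|}{\|Z\|},\qquad\frac{D(Z)}{|Z|}.
\]
By \eqref{m}, each of them is at most $C_\cK e^{0.01L}$ at time $\tau$.

Transport by the flow the integral curve of $Z_0^u$ through $\Phi_{-t}\omega$. Let $Z(\tau)$ be the components of its tangent vector, and $Z'(\tau)$ their derivative in the curve parameter. Put $J=Y_t^+(\omega)$, so that $J\ge e^{0.9L(-t,0)}$. We have
\[
|Z(\tau)|\le C_\cK Je^{-0.89L},\qquad \dot Z'=\mathcal AZ'+d\mathcal A(Z)Z .
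\]
Duhamel's formula and \eqref{upper} give
\[
|Z'(0)|\le C_\cK e^{1.12L(-t,0)}+C_\cK J^2\int_0^\infty e^{(1.12-1.78)L}\,dL\le C_\cK J^2 .
\]
The derivative of $Y_t^+$ along $Y_t$ at $\omega$ is $Z'(0)^+$. Since $\mu$ is invariant,
\[
\dv_\mu Z_t^u(\omega)=\frac{(\dv_\mu Z_0^u)(\Phi_{-t}\omega)}J-\frac{Z'(0)^+}{J^2},
\]
and both terms are bounded by $C_\cK$.
\end{proof}

The fields $Z_t^s=\iota_*Z_t^u$ have the same properties, with time reversed and $X^+$, $X^-$ exchanged. By (i) and \eqref{proper}, all these fields are complete. For bounded times and initial points in a compact set, their flows stay in a compact set and have Jacobians bounded above and below. These bounds are uniform in $t$.

\section{Proof of mixing}\label{sec:mix}

In this section $K$ and $\eps>0$ are fixed.

\subsection{Saturated functions}

Let $\cH^u$ be the set of $f\in L^2(\mu)$ for which there are smooth functions $f_k\to f$ in $L^2(\mu)$ such that
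\begin{equation}\label{sat}
\lim_{k\to\infty}\ \limsup_{t\to\infty}\ \sup_\cK|Z_t^uf_k|=0\qquad\text{for every compact }\cK .
\end{equation}
Define $\cH^s$ in the same way with $Z^s_t$, and let $\cH=\cH^u\cap\cH^s$. These are linear spaces containing the constants. They are closed, by a diagonal argument, and invariant under the flow, by Proposition~\ref{prop:Z}(ii).

Let $\phi_t^\sigma$ be the flow of $Z_t^u$. Comparing $f$ with $f_k$ and using the bound on the Jacobians, we obtain
\begin{equation}\label{transport}
\lim_{t\to\infty}\ \sup_{|\sigma|\le1}\|f\circ\phi_t^\sigma-f\|_{L^1(\cK)}=0,\qquad f\in\cH^u .
\end{equation}

The next reduction follows Babillot \cite{Ba} and Coud\`ene \cite{Co}.

\begin{lem}\label{lem:mix}
If $\cH$ contains only constants, then the flow is mixing.
\end{lem}

\begin{proof}
Let $\Pi$ be a weak limit of the operators $\varphi\mapsto\varphi\circ\Phi_{\tau_k}$, with $\tau_k\to\infty$. Then $\varphi\circ\Phi_{-\tau_k}$ converges weakly to $\Pi^*\varphi$. For $\varphi\in C_c^\infty(\Gamma)$ and $t\ge\tau$, Proposition~\ref{prop:Z} gives
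\[
|Z_t^u(\varphi\circ\Phi_{-\tau})|\le C_\varphi\, e^{-0.9L(-\tau,0)} .
\]
By Mazur's lemma, convex combinations of tails of the sequence $\varphi\circ\Phi_{-\tau_k}$ converge strongly to $\Pi^*\varphi$, and they satisfy \eqref{sat}. By density, the range of $\Pi^*$ lies in $\cH^u$. Likewise the range of $\Pi$ lies in $\cH^s$.

The operator $\Pi$ commutes with the flow, hence with $\Pi^*$. So $\Pi^*\Pi\varphi$ belongs to $\cH$ and is constant. If $\varphi$ has zero mean, this constant is zero, and then $\Pi\varphi=0$. As this holds for every weak limit, the flow is mixing.
\end{proof}

\subsection{Traces near the closed geodesic}

Let $S\subset\Gamma$ be a submanifold of codimension $d$, and $S^\delta$ its $\delta$-neighbourhood. We say that $f$ has \emph{trace} $\bar f\in L^1_{\rm loc}(S)$ if every point of $S$ has a neighbourhood $O$ carrying continuous functions $\varphi_k$ such that, as $k\to\infty$,
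\begin{equation}\label{trace}
\int_{O\cap S}|\bar f-\varphi_k|\to0,\qquad
\limsup_{\delta\to0}\ \delta^{-d}\int_{O\cap S^\delta}|f-\varphi_k|\,d\mu\to0 .
\end{equation}
Traces are unique almost everywhere, and diffeomorphisms carry traces to traces. If the trace exists, the first condition in \eqref{trace} implies the second on smaller neighbourhoods.

In the chart $\{|x^\pm|<x_0\}\times\Omega$, put
\[
W^u=\{x^-=0\},\qquad W^s=\{x^+=0\},\qquad\cC=W^u\cap W^s .
\]
In this chart the equations are those of $\eps=0$, and $\dot x^\pm=\pm\lambda x^\pm$. So $W^u$ is backward invariant, $W^s$ is forward invariant, and $\cC$ is invariant. The coordinates on $\cC$ are $(\theta,w)$.

\begin{lem}\label{lem:tr1}
Every $f\in\cH^s$ has a trace $\bar f$ on $W^u$. The approximating functions $f_k$ converge to $\bar f$ in $L^1_{\rm loc}(W^u)$.
\end{lem}

\begin{proof}
Let $\cK\subset W^u$ be compact. Near $\cK$ we have $Z_t^sx^-\ge1/4$ for all $t$. So the flow of $Z_t^s$ maps $\cK\times[-\sigma_0,\sigma_0]$ injectively into $\Gamma$, with Jacobian bounded above and below, where $\sigma_0$ and the bounds do not depend on $t$. Averaging along its orbits and letting $t\to\infty$, we get
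\[
\int_\cK|f_k-f_l|\le C_\cK\|f_k-f_l\|_{L^1(\mu)}+o(1),\qquad k,l\to\infty .
\]
Hence $f_k$ converges in $L^1_{\rm loc}(W^u)$ to some $\bar f$.

Let $O$ be a small neighbourhood in $\Gamma$ of a point interior to $\cK$ in $W^u$. Each point of $O$ with $|x^-|<\delta$ is reached from $\cK$ in time at most $4\delta$. For continuous $\varphi$, compare $f_k-\varphi$ at the two ends of this arc, and let $t\to\infty$, $k\to\infty$ and $\delta\to0$ in this order. The result is
\[
\limsup_{\delta\to0}\ \delta^{-1}\int_{O\cap\{|x^-|<\delta\}}|f-\varphi|\,d\mu\le C_\cK\int_\cK|\bar f-\varphi|,
\]
which implies \eqref{trace}.
\end{proof}

\begin{lem}\label{lem:tr2}
For every $f\in\cH$ there is $g_f\in L^1_{\rm loc}(\cC)$ such that $f$ has trace $g_f(\theta,w)$ on each of the following manifolds: $W^u$, $W^s$, any hypersurface of $W^u$ transverse to $\partial_{x^+}$, and any hypersurface of $W^s$ transverse to $\partial_{x^-}$.
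\end{lem}

\begin{proof}
Work in a compact subset $\cK$ of the chart. A point with $|x^-|\le\delta$ stays in the chart in backward time at least until $e^{L}=x_0/(2\delta)$. Meanwhile $m$ is constant, so the trajectory stays in a compact subset of $\Gamma$ independent of $\delta$. On this segment Proposition~\ref{prop:lin} holds with $\eps=0$. Together with Proposition~\ref{prop:Z}, it shows that $|(Z_t^u)^-|\le C\delta^2$ and $|Z^u_t|_c\le C_\cK\delta^{1/2}$ for $t\ge t(\delta)$. The fields $X$ and $X^+$ are tangent to $W^u$, where $X^+=\partial_{x^+}$. Hence, for $|x^-|\le\delta$ and $t\ge t(\delta)$,
\begin{equation}\label{slab}
|Z_t^ux^-|\le C_\cK\delta,\qquad|Z_t^u-\partial_{x^+}|\le C_\cK\delta^{1/2}.
\end{equation}
Apply this with $2\delta$ in place of $\delta$. Locally, there is $\sigma_0>0$ independent of $\delta$ such that $\phi_t^\sigma$ maps the slab $|x^-|\le\delta$ into the slab $|x^-|\le2\delta$, for $|\sigma|\le\sigma_0$ and $t$ large.

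Let $\bar f$ be the trace on $W^u$, with $\varphi_k$ as in \eqref{trace}. Integrate
\[
|\varphi_k-\varphi_k\circ\phi_t^\sigma|\le|\varphi_k-f|+|f-f\circ\phi_t^\sigma|+|f-\varphi_k|\circ\phi_t^\sigma
\]
over a piece of the slab, and divide by $\delta$. Let $t\to\infty$, $\delta\to0$ and $k\to\infty$ in this order. By \eqref{transport} and \eqref{slab}, $\bar f$ is invariant under small translations in $x^+$. So $\bar f=g^u(\theta,w)$.

Now let $S$ be a hypersurface of $W^u$ transverse to $\partial_{x^+}$. Take continuous functions $\varphi_k(\theta,w)$ converging to $g^u$ in $L^1_{\rm loc}$. Integrate
\[
|f-\varphi_k|\le|f-\varphi_k|\circ\phi_t^\sigma+|f-f\circ\phi_t^\sigma|+|\varphi_k-\varphi_k\circ\phi_t^\sigma|
\]
over $O\cap S^\delta$, and average over $|\sigma|\le\sigma_0$. The second term disappears as $t\to\infty$. By \eqref{slab}, the third contributes $o(\delta^2)$, and an orbit arc of $Z^u_t$ in the slab spends time at most $C_\cK\delta$ in $O\cap S^\delta$. Changing variables in the first term, we obtain
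\[
\int_{O\cap S^\delta}|f-\varphi_k|\,d\mu\le C_\cK\,\delta\int_{\cK\cap\{|x^-|\le2\delta\}}|f-\varphi_k|\,d\mu+o(\delta^2).
\]
Thus $f$ has trace $g^u$ on $S$.

The same argument with time reversed gives a function $g^s$ for $W^s$. Both $g^u$ and $g^s$ are traces of $f$ on $\cC$, so they coincide.
\end{proof}

\subsection{Scattering maps}

\begin{lem}\label{lem:const}
For every $f\in\cH$, the function $g_f$ is constant.
\end{lem}

\begin{proof}
Regard $g_f$ as a function on $\R\times\Omega$, periodic in $\theta$. The dynamics on $\cC$ lifts to the flow $\Psi_t$ of
\[
\dot\theta=\lambda,\qquad\dot w=F(w),
\]
where $F$ is given by \eqref{eq} with $b=0$. We also write $\Psi_t$ for the flow of $F$. Since traces are carried by diffeomorphisms,
\begin{equation}\label{equiv}
g_{f\circ\Phi_t}=g_f\circ\Psi_t .
\end{equation}

\emph{Step 1: invariance under scattering.} By Lemma~\ref{lem:B}(iii), the manifold $\gamma_j(\R)\times\Omega$ is invariant. Identify it with $\R\times\Omega$, and call the induced flow $\Phi_t^j$. Its generator agrees with that of $\Psi_t$ for $|\theta|$ large. So on each compact set the map
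\[
S_j=\Psi_{-t}\circ\Phi^j_{2t}\circ\Psi_{-t}
\]
is independent of $t$ for $t$ large. This defines a diffeomorphism of $\R\times\Omega$. Let $T_j(\theta,w)=(\theta+\theta_j,w)$.

Take a small open set $O\subset\R\times\Omega$, and $t$ large. By Lemma~\ref{lem:B}(i), $\Psi_{-t}O$ corresponds to a hypersurface of $W^u$ transverse to $\partial_{x^+}$. Its image under $\Phi_{2t}$ is a hypersurface of $W^s$ transverse to $\partial_{x^-}$. By Lemma~\ref{lem:tr2} and \eqref{equiv}, the trace of $f\circ\Phi_t$ on the first is $g_f\circ\Psi_t$. The trace of $f\circ\Phi_{-t}$ on the second is $g_f\circ\Psi_{-t}\circ T_j$. These traces correspond under $\Phi_{2t}$, and $T_j$ commutes with $\Psi_t$. Hence
\begin{equation}\label{scat}
g_f=g_f\circ T_j\circ S_j\qquad\text{almost everywhere.}
\end{equation}
For odd $j$, $S_j$ is the identity. By Lemma~\ref{lem:B}(ii), it follows that $g_f=g(w)$ does not depend on $\theta$.

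\emph{Step 2: infinitesimal invariance.} Fix $i$, and let $j\to\infty$ through the even integers with $j/2\equiv i$. On $\gamma_j(\R)\times\Omega$, use $e^b\rho$ as the new variable $\rho$. This changes nothing for $|\theta-s_j|\ge d_j$. The equations become
\[
\dot\theta=K\psi^4\rho\,e^b,\qquad\dot w=F(w)+\rho\,Y_b(w),
\]
where
\[
Y_b=(\nabla_zb\cdot\cM^{-1}p_z)\,\partial_\rho-\psi^4\rho\,\nabla_zb\cdot\partial_{p_z}.
\]
Here $b=-\frac12\eps e^{-1/d_j}\varphi_0((\theta-s_j)/d_j)\chi_i(z)+O(e^{-2/d_j})$, and this expansion can be differentiated in $z$.

By \eqref{scat} and Fubini's theorem, there is $\theta_0\in(s_j-2d_j,s_j-d_j)$ such that the $\Omega$-component $W_j$ of $S_j(\theta_0,\cdot)$ satisfies $g\circ W_j=g$ almost everywhere. The point $W_j(w)$ is the final value of $W=\Psi_{-t}w(t)$ along the trajectory starting at $(\theta_0,w)$, and
\[
\frac{dW}{d\theta}=\frac{D\Psi_{-t}\,Y_b}{K\psi^4e^b},\qquad\frac{dt}{d\theta}=\frac1{K\psi^4\rho\,e^b}.
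\]
These equations need only be integrated over a $\theta$-interval of length $3d_j$. On it, $t$ and $W-w$ tend to zero in $C^1_{\rm loc}$ as functions of $w$. Hence
\[
W_j=\mathrm{id}-\frac{\eps\,d_je^{-1/d_j}}{2K}\big(\psi^{-4}Y_{\chi_i}+o(1)\big)\qquad\text{in }C^1_{\rm loc}.
\]
For a test function $\varphi$, a change of variables near its support gives
\[
\int g\,\big[(\varphi\circ W_j)\det DW_j-\varphi\big]\,dw=0 .
\]
Dividing by $d_je^{-1/d_j}$ and passing to the limit, we find $Y_{\chi_i}g=0$ in the sense of distributions.

\emph{Step 3: brackets.} Let $\mathfrak L$ be the $C^\infty(\Omega)$-module of smooth vector fields that annihilate $g_f$ for every $f\in\cH$. If $Y\in\mathfrak L$, then $Y(g_f\circ\Psi_t)=0$ by \eqref{equiv}. Differentiating in $t$ shows that $[Y,F]\in\mathfrak L$.

Since $\rho>0$, we can use $(z,p_z,H,\zeta)$ as coordinates on $\Omega$, with $H$ taken at $b=0$. The field $Y_{\chi_i}$ annihilates $z$, $H$ and $\zeta$, so it equals $-\psi^4\rho\,\nabla\chi_i\cdot\partial_{p_z}$. The gradients $\nabla\chi_i$ span, so $\mathfrak L$ contains all components of $\partial_{p_z}$. In these coordinates
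\[
F=\cM^{-1}p_z\cdot\partial_z+(\cdots)\cdot\partial_{p_z}-\zeta P^2\partial_H+\frac{P^2-\kappa}Q\,\partial_\zeta,\qquad P^2=2(H-V+y).
\]
The brackets $[\partial_{p_z},F]$ show that $\mathfrak L$ contains all components of $\partial_z$. Put $Y_*=-\zeta\partial_H+Q^{-1}\partial_\zeta$. Modulo $\partial_z$ and $\partial_{p_z}$,
\[
[\partial_y,F]=2Y_*,\qquad[Y_*,F]=-2\zeta Y_*-\frac\kappa Q\,\partial_H .
\]
Thus $\mathfrak L$ contains every coordinate field, and $g_f$ is constant.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{lem:zero}
If $f\in\cH$ and $g_f=0$, then $f=0$.
\end{lem}

\begin{proof}
The surface $\{x^-=0,\ |x^+|<x_0/2\}\subset S\Sigma$ is transverse to $X^-$. By Hedlund's theorem and compactness, there are $s_*,c_*>0$ such that every curve $[0,s_*]\to S\Sigma$ whose velocity is within $c_*$ of $X^-$ meets this surface. These two numbers depend only on $\Sigma$, $\gamma$ and $x_0$.

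Fix a compact set $\cK\subset\Gamma$ and a point $\omega\in\cK$. In this proof $\phi_t^\sigma$ is the flow of $Z_t^s$, and $\mathcal V$ is the vector field \eqref{eq}. Consider a curve
\[
\omega(s)=\Phi_{-\tau(s)}\big(\phi_t^{\sigma(s)}\omega\big),\qquad\sigma(0)=\tau(0)=0 .
\]
By Proposition~\ref{prop:Z}(ii), its velocity is $\sigma'JZ^s_{t+\tau}-\tau'\mathcal V$ with $J>0$, as long as $t+\tau\ge0$. Define $\sigma$ and $\tau$ by the differential equations
\[
\sigma'=\frac1J,\qquad\tau'=\frac{(Z^s_{t+\tau})^0}{\lambda e^{2b}} .
\]
The velocity then has no $X$-component, and $\lambda|\tau'|\le C\eps K\psi^2$. The $X^\pm$-components of $\mathcal V$, as well as $\mathcal V\ln m$, are bounded by $C\eps\lambda\psi^{-7}$. Hence the projection of the curve to $S\Sigma$ has velocity within $C\eps K\le c_*$ of $X^-$, and $|(\ln m)'|\le C\eps K$.

It follows that, for $s\le s_*$, the curve stays in a compact set depending only on $\cK$. So $|\tau|\le\tau_0$ and $|\sigma|\le C_\cK$, with bounds independent of $\omega$ and $t$. In particular, for $t>\tau_0$ the curve exists up to $s=s_*$, and it meets $W^u\cap\{|x^+|<x_0/2\}$.

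Now use the backward invariance of $W^u$ and Proposition~\ref{prop:Z}(ii). They provide a compact set $\cK'\subset W^u$ such that, for all large $t$, each orbit of $Z_t^s$ starting in $\Phi_{-\tau_0}\cK$ meets $\cK'$ within a time $C_\cK$. Let $f_k$ approximate $f$ as in the definition of $\cH^s$. The bound on the Jacobians gives
\[
\int_{\Phi_{-\tau_0}\cK}|f_k|\,d\mu\le C_\cK\int_{\cK'}|f_k|+o(1),\qquad k\to\infty .
\]
The right side tends to zero by Lemmas~\ref{lem:tr1} and~\ref{lem:tr2}. So $f$ vanishes on a set of measure $\mu(\cK)$, which can be taken arbitrarily close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Completeness was shown in Section~\ref{sec:model}. Let $f\in\cH$. By Lemma~\ref{lem:const}, $g_f$ is a constant. By Lemma~\ref{lem:zero}, applied to $f-g_f$, the function $f$ equals that constant. Lemma~\ref{lem:mix} now gives mixing. Finally, \eqref{ergo} follows from Birkhoff's theorem, because $\mu$ has a positive density and its $(q,p)$-marginal is $\mu_0$.
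\end{proof}

\end{document}
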